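# Mixtures of dipolar gases in two dimensions: an exact miscibility criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two Bose gases of perpendicular dipoles mix in a common planar harmonic trap at zero temperature. We work with the full many-body Hamiltonian, at arbitrary density, in the limit of a large particle number $N$. We prove that the two normalized density profiles coincide if and only if $N\eta\to0$, where $\eta$ is the sum of the relative differences of the masses and of the dipole moments. The miscible band inferred from Monte Carlo simulations of 200 particles therefore shrinks to a single point, at the rate $1/N$. For $1/N\ll\eta\ll1$ the separation is generically complete, and the shells occupied by each species follow exactly from the equation of state of the one-component gas. For equal moments the lighter species lies outside at every density. When mass and moment compete, a three-layer structure can appear.

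## I. Introduction

Ultracold gases with permanent dipole moments give access to many-body physics beyond the contact interaction [1]. When the dipoles are confined to a plane and polarized perpendicularly to it, they repel each other as $1/r^3$. With increasing density the system passes from a dilute gas to a correlated fluid and then to a crystal [2]. The production of Er-Dy condensates [3] has raised the question of when two such gases are miscible.

For weak interactions, mean-field theory predicts the formation of shells in a trap [4] and the suppression of demixing by kinetic energy in small clouds [5]. The mean-field functional has been derived for dilute mixtures [6], and its segregated minimizers have been analyzed rigorously [7]. At higher density, earlier work includes the studies of isotopic boson mixtures by Chester and by Miller [8] and simulations of trapped mixtures [9]. For two-dimensional dipoles of equal mass, Jain and Boninsegni observed that the stronger dipoles move outwards [10].

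The closest work is that of Pradas and Boronat [11], who simulated 200 trapped dipoles at central densities of order one. They could not reproduce their phase diagram with the mean-field criterion. Instead they proposed the empirical parameter

$$\Delta=\frac{m_2}{m_1}\left(\frac{\mu_1}{\mu_2}\right)^2, \tag{1}$$

with mixing for $0.9\lesssim\Delta\lesssim1.1$. To our knowledge, no criterion has been derived for this model at such densities.

Here we derive a necessary and sufficient criterion for large clouds. It holds for every density, composition and trap anisotropy, and assumes neither condensation nor that the system is fluid. It shows that $\Delta\simeq1$ does not ensure mixing: there are mixtures with $\Delta$ arbitrarily close to one whose overlap is arbitrarily close to zero. The main tool is a bound on the exchange of two neighboring particles that is uniform in $N$.

Section II develops the method and ends with the criterion (Theorem 1). Section III gives the density profiles (Theorem 2) and applies the results to deformed traps and to Er-Dy. Section IV discusses their scope.

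## II. Many-body methods

### A. Hamiltonian

We use the dipolar units of species 1 and put $\lambda=m_1/m_2$ and $\mu=\mu_2/\mu_1$. With $\sigma_i=0$ for species 1 and $\sigma_i=1$ for species 2, the Hamiltonian of Ref. [11] is

$$H=\sum_{i=1}^N\Big[-\frac{\lambda^{\sigma_i}}2\nabla_i^2+V(x_i)\Big]+\sum_{i<j}\frac{\mu^{\sigma_i+\sigma_j}}{r_{ij}^3},\qquad V(x)=U(x/\sqrt N). \tag{2}$$

Here $U$ is any fixed positive definite quadratic form. This is the usual thermodynamic limit of a trap, in which the central density stays finite. The isotropic simulations of Ref. [11] have $U(y)=10|y|^2$.

We let $N\to\infty$ with $N_\alpha/N\to c_\alpha\in(0,1)$. The pair $(\lambda,\mu)$ may depend on $N$ and stays in a compact subset of $(0,\infty)^2$. Constants $C$ are independent of $N$. If $\rho_\alpha$ are the ground-state profiles, the asymmetry and the overlap are

$$\eta=|\lambda-1|+|\mu-1|,\qquad \mathcal O=\int\min\Big(\frac{\rho_1}{N_1},\frac{\rho_2}{N_2}\Big)dx. \tag{3}$$

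We call the mixture *miscible* if $\mathcal O\to1$ and *completely separated* if $\mathcal O\to0$.

We impose no permutation symmetry on wave functions. Configurations without collisions form a connected set, so the ground state $\Psi$, of energy $E$, is unique, smooth and positive there. It is therefore symmetric within each species and is the bosonic ground state. For $\lambda=\mu=1$ we write $H_0,E_0,\Psi_0$. The function $\Psi_0$ is totally symmetric (compare Ref. [12]).

The $1/r^3$ repulsion makes functions supported away from collisions a form core. Integration by parts then gives

$$\mathcal D(\Phi):=\langle\Phi,(H-E)\Phi\rangle=\frac12\sum_i\lambda^{\sigma_i}\int|\nabla_i\Phi-\Phi\nabla_i\ln\Psi|^2. \tag{4}$$

If $\Phi$ is an eigenfunction of energy $E+\varepsilon$ and $\chi$ is real, bounded and Lipschitz, then

$$\mathcal D(\chi\Phi)=\varepsilon\|\chi\Phi\|^2+\frac12\sum_i\lambda^{\sigma_i}\int|\nabla_i\chi|^2|\Phi|^2. \tag{5}$$

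Put $Q(\Phi)=\|\Phi\|^2+\mathcal D(\Phi)$. By Eq. (4), $Q(\chi\Phi)\le CQ(\Phi)$ when $\chi$ and its full gradient are bounded independently of $N$. We call a set of configurations *$\theta$-rare* if the integral of $|\Phi|^2$ over it is at most $\theta Q(\Phi)$ for every $\Phi$.

Adding a particle to a system of at most $2N$ particles, of any composition, raises the ground-state energy by at most $C$. To see this, multiply the ground state by

$$\phi(x/\sqrt N)\,\xi\big(\min_k|x-x_k|\big).$$

The first factor is a smooth, compactly supported cutoff equal to one on a disc of area $16\pi N$. The function $\xi$ rises from 0 to 1 on $[1,2]$. The squared norm is at least $8\pi N$. For any positions $x_k$, the extra gradient and potential terms integrate over $x$ to at most $CN$, which proves the claim.

In particular $E\le CN$. Separating from $H$ the terms that contain particle $i$, we also obtain

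$$\|\nabla_i\Phi\|^2+\int[V(x_i)+W_i]\,|\Phi|^2\le CQ(\Phi),\qquad W_i=\sum_{k\ne i}r_{ik}^{-3}. \tag{6}$$

Finally, $\pm(H-H_0)\le C\eta H_0$ and $H_0\le CH$. Using $\Psi_0$ as a trial function for $H$ gives

$$\langle\Psi,(H_0-E_0)\Psi\rangle\le CN\eta. \tag{7}$$

### B. The uniform gas and the local density limit

Let $e(n_1,n_2)$ be the ground-state energy per area in a Dirichlet square of side $L\to\infty$. The limit exists, is convex and is uniform on bounded sets of densities, by the standard argument of packing a large square with smaller ones [13]. For our potential, corridors of width $L^{3/4}$ reduce the interaction between squares to $O(L^{7/4})$ per square.

The function $e$ is continuous and nondecreasing in each variable. With $n=n_1+n_2$,

$$C^{-1}n^{5/2}\le e(n_1,n_2)\le C(n^2+n^{5/2}). \tag{8}$$

The upper bound follows by giving each particle its own cell. The lower bound holds for the interaction alone: the squared nearest-neighbor distances sum to at most $CL^2$, and Jensen's inequality applies.

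For one component, with the kinetic and interaction terms multiplied by $\alpha$ and $\beta$, scaling gives

$$e_0(n;\alpha,\beta)=\alpha n^2F(\beta\sqrt n/\alpha),\qquad e_0(n):=e_0(n;1,1). \tag{9}$$

The function $F(g)$ is a ground-state energy as a function of a coupling constant, so it is concave and nondecreasing. A kink in $F$ would contradict the convexity of $e_0(n)$. Hence $F$ is continuously differentiable for $g>0$.

Lieb and Yngvason proved that $e_0(n)\sim2\pi n^2/|\ln n|$ as $n\to0$, in our units, for nonnegative potentials with an integrable tail (Theorem 3.2 and the following remark in Ref. [14]). Thus

$$F(g)\sim\pi/|\ln g|\qquad(g\to0). \tag{10}$$

The kinetic and interaction energies per particle are, with $g=\sqrt n$,

$$t(n)=n[F(g)-gF'(g)],\qquad v(n)=n\,gF'(g). \tag{11}$$

Concavity gives $gF'(g)\le2[F(g)-F(g/2)]$. It also shows, with Eq. (8), that $F'(g)$ and $F(g)/g$ decrease to the same positive limit. Consequently $v>0$ and

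$$v/t\to0\quad(n\to0),\qquad t/v\to0\quad(n\to\infty). \tag{12}$$

Since $F-gF'$ is nondecreasing and positive for small $g$, *$t(n)$ is positive and strictly increasing*. Both $t$ and $v$ vanish as $n\to0$.

We next show that the local density approximation is exact to leading order. *If $(\lambda,\mu)$ converges, then $E/N$ tends to the minimum of*

$$\mathcal E[n_1,n_2]=\int[e(n_1,n_2)+U(n_1+n_2)]\,dy,\qquad \int n_\alpha=c_\alpha. \tag{13}$$

*The rescaled profiles $\rho_\alpha(\sqrt Ny)$ of any states with energy $E+o(N)$ converge weakly, along subsequences, to minimizers.*

For the upper bound, approximate $n_\alpha$ by step functions. Use Dirichlet ground states in squares whose sides and separations are proportional to $\sqrt N$. Their mutual interaction is $O(\sqrt N)$.

For the lower bound, take a grid of squares $B$ of side $R$. Choose functions $\chi_B$, supported in squares of side $R+\sqrt R$, with $\sum\chi_B^2=1$ and $\sum|\nabla\chi_B|^2\le C/R$. For an assignment $\mathcal A$ of particles to squares, put $\chi_{\mathcal A}=\prod_i\chi_{\mathcal A(i)}(x_i)$. The IMS localization formula [15] and the positivity of the interaction give

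$$H\ge\sum_{\mathcal A}\chi_{\mathcal A}\Big(\sum_BH_B\Big)\chi_{\mathcal A}+\sum_iV(x_i)-\frac{CN}R. \tag{14}$$

Here $H_B$ is the untrapped Dirichlet Hamiltonian of the particles assigned to $B$.

Subtract bounded continuous potentials $\phi_\alpha(x/\sqrt N)$ and minimize over the occupation numbers of each square. Squares far from the center, or with density above a large constant, contribute nonnegative amounts. In the others, $U-\phi_\alpha$ is constant up to $o(1)$. Letting $N\to\infty$ and then $R\to\infty$, we find for states with limiting profiles $n_\alpha$

$$\liminf\frac{\langle H\rangle}N\ge\sum_\alpha\int\phi_\alpha n_\alpha+\int\min_{n_1',n_2'\ge0}\Big[e(n_1',n_2')+\sum_\alpha(U-\phi_\alpha)n_\alpha'\Big].$$

The supremum over $\phi_\alpha$ is $\mathcal E[n_1,n_2]$ by convex duality [16]. It is infinite for singular measures, by Eq. (8), and the trap prevents loss of mass. This proves the statement.

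For $H_0$, the total profile $n_0(y)$ minimizes $e_0(n)+[U(y)-\nu]n$, where $\nu$ is fixed by $\int n_0=1$. This minimizer is unique except for countably many values of $U$. It satisfies

$$e_0'(n_0)=(\nu-U)_+. \tag{15}$$

Thus $n_0$ is positive on the ellipse $U<\nu$, decreases strictly with $U$, and tends to zero at the edge.

For smooth bounded $\phi$, the average $N^{-1}\sum_i\phi(x_i/\sqrt N)$ tends to $\int\phi n_0$ in probability under $\Psi_0^2$. Otherwise, multiplying $\Psi_0$ by a smooth cutoff in this average would give, by Eq. (5), states of energy $E_0+o(N)$ with a different profile.

### C. Exchange of two particles

Fix $i\ne j$. Let $\mathcal R_s$ rotate $x_i$ and $x_j$ by the angle $s$ about their midpoint $\bar x$, leaving the other particles in place. This is an orthogonal map of $\mathbb R^{2N}$, and $\mathcal R_\pi$ is the transposition $P_{ij}$.

Let $G_{ij}$ be the set of configurations with $r_{ij}\le R$ such that, on the whole orbit of $\mathcal R_s$,

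$$W_i+W_j\le M,\qquad \max\Psi\le M\min\Psi.$$

**Exchange bound.** *For all $R,\theta>0$ there is an $M$, independent of $N$, such that $\{r_{ij}\le R\}\setminus G_{ij}$ is $\theta$-rare.*

To prove it, define

$$S=\sum_{k\ne i,j}(1+|x_k-\bar x|)^{-3},\qquad d=\min\Big\{r_{ij},\ \min_{k\ne i,j}\big||x_k-\bar x|-\tfrac12r_{ij}\big|\Big\}.$$

For $r_{ij}\le R$ we have $S\le CW_i$. By Eq. (6), the part of this region where $S>S_0$ is $C/S_0$-rare.

When $S\le S_0$, at most $CS_0$ particles lie within distance $R+1$ of $\bar x$. At fixed $\bar x$ and $x_k$, the values of $x_i-x_j$ with $r_{ij}\le R$ and $d<2\delta$ therefore fill an area at most $C(1+S_0)\delta$. Apply Hölder's inequality, the embedding $H^1(\mathbb R^2)\subset L^4(\mathbb R^2)$ in this variable, and Eq. (6). They show that this part is $C\sqrt{(1+S_0)\delta}$-rare. We fix $S_0$ and then $\delta$ so that both parts are $\theta/3$-rare.

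Let $\zeta$ be a product of cutoffs in $r_{ij}$, $S$ and $d$. We take it equal to one on $\{r_{ij}\le R,\ S\le S_0,\ d\ge2\delta\}$ and supported in $\{r_{ij}\le R+1,\ S\le2S_0,\ d\ge\delta\}$. It is invariant under $\mathcal R_s$. Its gradient is bounded, because $|\nabla S|\le CS$ and $|\nabla d|\le C$. On its support, $W_i+W_j\le C$.

Put $u=\zeta\Phi$ and $u_s=u\circ\mathcal R_{-s}$. The terms of $H$ that do not contain $i$ or $j$ have the same expectation in $u_s$ as in $u$. The rotation also preserves $\nabla_i^2+\nabla_j^2$ and $|x_i|^2+|x_j|^2$, so Eq. (6) bounds the remaining terms by $CQ(u)$. Hence $Q(u_s)\le CQ(\Phi)$.

Equations (4) and (6) now give, for $k=i,j$,

$$\int|u_s|^2|\nabla_k\ln\Psi|^2\le2\|\nabla_ku_s\|^2+C\mathcal D(u_s)\le CQ(\Phi).$$

Changing variables and integrating over $s$,

$$\int dX\,|u(X)|^2\Big(\int_0^{2\pi}\big|\partial_s\ln\Psi(\mathcal R_sX)\big|\,ds\Big)^2\le CQ(\Phi).$$

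So the set where $\zeta=1$ and $\ln\Psi$ varies by more than $\ln M$ along the orbit is $C/(\ln M)^2$-rare. Taking $M$ large proves the exchange bound.

We draw two consequences. First, for any scalar or vector function $f$ that is smooth away from collisions,

$$\sum_{i<j}\int_{G_{ij}}\Psi^2|f-f\circ P_{ij}|^2\le C_{R,M}\int\Psi^2|\nabla f|^2. \tag{16}$$

Indeed, write the difference as an integral over $s\in[0,\pi]$, and use the Schwarz inequality and $\Psi(X)\le M\Psi(\mathcal R_sX)$. Only $\nabla_if$ and $\nabla_jf$ appear. For given $X$ and $i$, at most $MR^3$ indices $j$ have $X\in G_{ij}$, because $W_i\le M$.

Second, call a sequence of normalized states *locally symmetric* if, for every $R$,

$$\sum_{i<j}\int_{r_{ij}\le R}|\Phi-\Phi\circ P_{ij}|^2=o(N). \tag{17}$$

*If $\eta\to0$, the ground state $\Psi$ is locally symmetric.* To show this, take $f=\ln(\Psi/\Psi_0)$. Equation (7), together with Eq. (4) for $H_0$, says that $\int\Psi^2|\nabla f|^2\le CN\eta$. On $G_{ij}$ we have

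$$|\Psi-\Psi\circ P_{ij}|\le M\Psi\,|f-f\circ P_{ij}|,$$

because $\Psi_0$ is symmetric. By Eq. (16), the sets $G_{ij}$ contribute $O(N\eta)$ to Eq. (17).

The remaining set is invariant under $P_{ij}$. It contributes at most $2\theta Q(\chi\Psi)$, where $\chi(r_{ij})$ falls from 1 to 0 on $[R,R+1]$. By Eqs. (5) and (6), the sum of these terms over all pairs is at most $C_R\theta N$. Since $\theta$ is arbitrary, Eq. (17) follows.

### D. Energy to first order in the asymmetry

Suppose that $\eta\to0$ and that $(\lambda-1,\mu-1)/\eta$ tends to a *direction* $(a,b)$. Then

$$H=H_0+\eta K+H',\qquad K=\sum_i\sigma_i\Big(-\frac a2\nabla_i^2+bW_i\Big), \tag{18}$$

with $\pm H'\le o(\eta)H_0$. Ordinary perturbation theory does not apply, because the gap of $H_0$ closes as $N$ grows.

We allow families $(\Phi_\sigma)$ indexed by the labels, with $\sum_\sigma\|\Phi_\sigma\|^2=1$. Expectations and Eq. (17) are then summed over $\sigma$.

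**First-order formula.** *Consider locally symmetric states with $\langle H_0\rangle=E_0+o(N)$, whose species-2 profile tends weakly to $n_2$. Then $0\le n_2\le n_0$ and*

$$\frac{\langle K\rangle}N\to\int n_2h,\qquad h(y)=a\,t(n_0(y))+2b\,v(n_0(y)). \tag{19}$$

The bound on $n_2$ follows from Sec. II B. For Eq. (19), apply Eq. (14) to $H_0+sK$ with a small fixed $s>0$.

Add the penalty $\Lambda\sum(1-P_{ij})$ to each $H_B$, where the sum runs over the pairs assigned to $B$. For those pairs $\chi_{\mathcal A}$ commutes with $P_{ij}$. By Eq. (17), the total cost is $o(N)$ at fixed $R$ and $\Lambda$.

As before, only finitely many occupation numbers matter. For each of them $H_B$ has compact resolvent. As $\Lambda\to\infty$, the penalized ground-state energy therefore increases to the minimum of $H_B$ over totally symmetric functions. On such functions, a square with a fraction $\xi$ of species 2 has the energy of a one-component gas with $\alpha=1+sa\xi$ and $\beta=1+2sb\xi$.

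Take $N\to\infty$, $\Lambda\to\infty$ and $R\to\infty$, in this order. For bounded continuous $\phi$ we obtain

$$\liminf\frac{\langle H_0+sK\rangle}N\ge\nu+s\int\phi n_2+\int\Gamma_s,$$

$$\Gamma_s(y)=\min_{n\ge0,\ 0\le\xi\le1}\big[e_0(n;1+sa\xi,1+2sb\xi)+(U-\nu)n-s\xi n\phi\big].$$

We also know that $E_0/N\to\nu+\int\Gamma_0$.

For almost every $y$, the minimizing $n$ tends to $n_0(y)$ as $s\to0$. Since $F$ is continuously differentiable, Eqs. (9) and (11) give

$$\liminf_{s\to0^+}\frac{\Gamma_s-\Gamma_0}s\ge-n_0|h-\phi|.$$

These quotients are bounded and vanish outside a fixed compact set. By Fatou's lemma,

$$\liminf\frac{\langle K\rangle}N\ge\int\phi n_2-\int n_0|h-\phi|.$$

Letting $\phi\to h$ in $L^1(n_0\,dy)$ gives the lower bound in Eq. (19). Replacing $(a,b)$ by $(-a,-b)$ gives the upper bound.

### E. The trial wave functions

Assume in addition that $N\eta\to\kappa\in(0,\infty]$. We keep all correlations of $\Psi_0$ and vary only the local composition. For smooth $\vartheta(y)$ with bounded gradient and $\int n_0\sin^2\vartheta=c_2$, take

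$$\Phi_\sigma=\Psi_0\prod_{\sigma_i=0}\cos\vartheta(x_i/\sqrt N)\prod_{\sigma_i=1}\sin\vartheta(x_i/\sqrt N). \tag{20}$$

By Eq. (5), $\langle H_0\rangle=E_0+\frac12\int n_0|\nabla\vartheta|^2+o(1)$. The family is locally symmetric, since

$$\sum_\sigma|\Phi_\sigma-\Phi_\sigma\circ P_{ij}|^2\le C\Psi_0^2\,r_{ij}^2/N.$$

Hence $\langle K\rangle/N\to\int n_0h\sin^2\vartheta$.

The number of species-2 particles in this family is not fixed. By the end of Sec. II B, its mean absolute deviation from $N_2$ is $o(N)$. By Eq. (6), relabeling one particle changes the ground-state energy by at most $C\eta$. The family therefore bounds $E$ from above, with an error $o(N\eta)$.

On the other hand, Eq. (19) applies to $\Psi$ itself, by Eq. (7) and Sec. II C. Along a subsequence on which its species-2 profile tends to $n_2$,

$$E\ge E_0+N\eta\Big[\int n_2h+o(1)\Big].$$

Comparing the two bounds gives, for every admissible $\vartheta$,

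$$\int n_2h\le\int n_0\Big[h\sin^2\vartheta+\frac{|\nabla\vartheta|^2}{2\kappa}\Big]. \tag{21}$$

### F. The energy cost of demixing

We also need to know that demixing has a cost that does not vanish as $N\to\infty$, even in a crystal. Let $\mathcal C$ be the average of $1-P_{ij}$ over all pairs.

**Stiffness bound.** *For each $\theta>0$ there is a $C_\theta$ such that, for all large $N$,*

$$\mathcal C\le\theta+C_\theta(H_0-E_0). \tag{22}$$

We build distant exchanges from neighboring ones. This idea comes from the study of random transpositions and exclusion processes [17], and it is related to the positivity of self-diffusion for Brownian particles [18]. In our case the measure $\Psi_0^2$ is not known explicitly, so we must first exclude crowded regions and voids. In this subsection $Q$, $\mathcal D$ and $G_{ij}$ refer to $H_0$.

*Crowded regions.* Fix a point $z$ and $R\ge1$, and let $g(x)=\frac12(1+|x-z|/R)^{-3}$. For any set $J$ of particles, the insertion bound of Sec. II A gives

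$$H_0\ge E_0-C|J|+\tfrac12\sum_{i\in J}W_i.$$

Apply the IMS formula with the partition $\prod_{i\in J}\sqrt{g(x_i)}\prod_{i\notin J}\sqrt{1-g(x_i)}$. Since $|\nabla g|\le3g$, this yields

$$H_0-E_0\ge\sum_ig(x_i)\big(\tfrac12W_i-C\big).$$

The last factor exceeds one unless the unit square containing $x_i$ holds fewer than a fixed number of particles. Hence $\sum_ig(x_i)\le H_0-E_0+C\int g$, and so

$$\int\sum_i(R+|x_i-z|)^{-3}\,|\Phi|^2\le\frac CR\,Q(\Phi). \tag{23}$$

*Voids.* Let $E_0(l)$ be the ground-state energy of $l$ particles in the trap $V$. For fixed $k$,

$$E_0(N+k)-E_0(N)\ge k\nu-o(1). \tag{24}$$

Indeed, for $N<l\le N+k$ the limiting profile is still $n_0$. Multiply the $l$-particle ground state by $\phi(x_1/\sqrt N)$, where $\phi$ is smooth, supported in $U>\nu-\delta'$, and $\int\phi^2n_0>0$. By Eq. (5), the normalized state has energy $E_0(l)+O(1/N)$. This energy is also at least $E_0(l-1)+\nu-\delta'$. Summing over $l$ and letting $\delta'\to0$ gives Eq. (24).

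Now let $z$ lie in the ellipse $\Omega_\delta=\{V\le\nu-\delta\}$. Let $u$ be $\Phi$ times a cutoff in $\min_i|x_i-z|$ that rises from 0 to 1 on $[R,R+1]$. Insert $k$ particles, in well separated wave packets, into the disc of radius $R/2$ around $z$. Equation (23) bounds their interaction with the rest. The variational principle and Eq. (24) give

$$k\delta\,\|u\|^2\le[1+C_k/R+o(1)]\,Q(u).$$

Here $Q(u)\le CQ(\Phi)$, with $C$ independent of $k$ and $R$. Choose $k$ and then $R$ large. It follows that, for large $N$, a sufficiently large void around $z$ is as rare as we wish, uniformly in $z\in\Omega_\delta$.

*Chains of exchanges.* The operator $\mathcal C$ commutes with $H_0$ and is at most 2. It is thus enough to prove Eq. (22) for normalized eigenfunctions $\Phi$ of energy $E_0+\varepsilon$ with $\varepsilon\le1$.

Form the vector $\psi(X)=(\Phi(\pi X)/\sqrt{N!})_\pi$, indexed by the permutations $\pi$, and put

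$$d_{ij}(X)=|\psi(X)-\psi(P_{ij}X)|.$$

Then $d_{ij}\le2|\psi|$, and $\int d_{ij}^2=2\langle\mathcal C\rangle$ for $i\ne j$. Permuting $X$ permutes the components of $\psi(X)$, which is a unitary operation. The transposition of the ends of a chain is a product of transpositions of its links, each used at most twice. Therefore, pointwise,

$$d_{i_0i_L}\le2\sum_{l<L}d_{i_li_{l+1}}.$$

For $z\in\mathbb Z^2$ define probabilities $p_i(z)=\mathrm e^{-|x_i-z|}/Z(z)$, where $Z(z)=\sum_k\mathrm e^{-|x_k-z|}$. Set

$$q(z,z')=\int\sum_{i,j}p_i(z)p_j(z')\,d_{ij}^2,\qquad q(z)=q(z,z)\le4.$$

Along a lattice path $z_0,\dots,z_L$, draw each index $i_l$ independently from $p(z_l)$. The weights at neighboring sites differ by at most a factor $\mathrm e^2$. The chain inequality therefore gives

$$q(z_0,z_L)\le C(L+1)\sum_{l=0}^Lq(z_l). \tag{25}$$

We now bound $q(z)$ for $z\in\Omega_\delta$. It is the sum of the squared norms of

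$$u_{ij}=\sqrt{p_i(z)p_j(z)}\,(\psi-\psi\circ P_{ij}).$$

The difference $\psi-\psi\circ P_{ij}$ is an eigenfunction of $H_0$, and $|\nabla\ln p_i|\le2$. Equation (5) then gives $Q(u_{ij})\le4\|u_{ij}\|^2$. Thus $\theta$-rare sets carry at most a *fraction* $4\theta$ of $q(z)$, however small $q(z)$ may be.

Fix $R_0$ and $M_0$ so that each of the sets

$$\Big\{\min_k|x_k-z|>R_0\Big\},\qquad\Big\{\sum_k(1+|x_k-z|)^{-3}>M_0\Big\}$$

is $1/24$-rare. For a range $R$ to be chosen below, fix $M$ so that $\{r_{ij}\le R\}\setminus G_{ij}$ is also $1/24$-rare. These three sets carry at most $q(z)/2$. Outside them,

$$Z(z)\ge\mathrm e^{-R_0},\qquad Z(w)\le CM_0(1+|w-z|)^3\quad\text{for all }w.$$

Two contributions remain. That of the sets $G_{ij}$ is at most

$$D(z)=\sum_{i\ne j}\int_{G_{ij}}\mathrm e^{R_0-|x_i-z|}\,d_{ij}^2.$$

Equation (16) with $f=\psi/\Psi_0$, and Eq. (4), show that $\sum_zD(z)\le C\varepsilon$.

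For $r_{ij}>R$, let $w,w'$ be the sites nearest to $x_i,x_j$, and put $\ell=|w-z|+|w'-z|\ge R-2$. The bounds on $Z$ give

$$p_i(z)p_j(z)\le C(1+\ell)^6\,\mathrm e^{-\ell}\,p_i(w)p_j(w').$$

Apply Eq. (25) to a path from $w$ to $w'$ through $z$, of length at most $2\ell$, that stays within distance $\ell$ of $z$. Summing over $w,w'$ and collecting all contributions,

$$\tfrac12q(z)\le D(z)+C_1\mathrm e^{-R/4}\sum_w\mathrm e^{-|w-z|/2}q(w). \tag{26}$$

The constant $C_1$ depends on $R_0$ and $M_0$, but not on $R$.

Multiply Eq. (26) by $\omega(z)=\exp[-\frac14\operatorname{dist}(z,\Omega_{2\delta})]$ and sum over $z\in\Omega_\delta$. The sites outside $\Omega_\delta$ have total weight $o(1)$, and $\sum_z\omega(z)\mathrm e^{-|w-z|/2}\le C\omega(w)$. For large fixed $R$, the last term is therefore absorbed on the left. This gives

$$\sum_z\omega(z)q(z)\le C\varepsilon+o(1). \tag{27}$$

Join each pair of sites $z,z'\in\Omega_{2\delta}$ by a lattice path following the straight segment. The paths have length $O(\sqrt N)$, and $\omega\ge C^{-1}$ on them. A site $w$ lies on at most $CN^{3/2}$ paths, since each $z$ allows at most $CN/(1+|z-w|)$ choices of $z'$. Equations (25) and (27) give

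$$\sum_{z,z'\in\Omega_{2\delta}}q(z,z')\le N^2[C\varepsilon+o(1)].$$

If $x_i\in\Omega_{3\delta}$ and $W_i\le M_1$, then $p_i(z)\ge[C(1+M_1)]^{-1}$ at the site $z$ nearest to $x_i$. By Sec. II B and Eq. (6), these two conditions fail with $|\psi|^2$-probability at most $\int_{U>\nu-3\delta}n_0+C/M_1+o(1)$. Summing $\int d_{ij}^2$ over all pairs, we conclude that

$$\langle\mathcal C\rangle\le C_{\delta,M_1}\,\varepsilon+C\int_{U>\nu-3\delta}n_0+\frac C{M_1}+o(1),$$

uniformly in $\Phi$. Taking $\delta$ small and $M_1$ large proves Eq. (22).

### G. The miscibility criterion

**Theorem 1.** *For every harmonic trap $U$ and every composition,*

$$\mathcal O\to1\quad\Longleftrightarrow\quad N\left(\Big|\frac{m_1}{m_2}-1\Big|+\Big|\frac{\mu_2}{\mu_1}-1\Big|\right)\to0. \tag{28}$$

*Sufficiency.* If $N\eta\to0$, Eqs. (7) and (22) give $\langle\Psi,\mathcal C\Psi\rangle\to0$. Pairs of unlike particles contribute equally to this average and form a positive fraction of all pairs. For such a pair, $\|\Psi-\Psi\circ P_{ij}\|\to0$. Integrating out all particles but one,

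$$2(1-\mathcal O)=\Big\|\frac{\rho_1}{N_1}-\frac{\rho_2}{N_2}\Big\|_1\le\|\Psi^2-\Psi^2\circ P_{ij}\|_1\le2\|\Psi-\Psi\circ P_{ij}\|\to0.$$

*Necessity.* Suppose that $N\eta\not\to0$. Pass to a subsequence on which $N\eta\to\kappa\in(0,\infty]$ and on which $(\lambda,\mu)$, the direction and the profiles converge. If $\mathcal O\to1$, the limits satisfy $n_1/c_1=n_2/c_2$. We exclude this in two cases.

*Case 1: $\eta\to0$.* The function $h$ tends to zero at the edge of the cloud. It is nonzero just inside the edge, by Eq. (12) if $a\ne0$ and because $v>0$ if $a=0$. Thus $h$ is not constant on the cloud, whatever the direction. There is then a smooth, compactly supported $\phi$ with $\int n_0\phi=0$ and $\int n_0\phi h<0$.

Use $\sin^2\vartheta=c_2+\tau\phi$ in Eq. (21). The gain is linear in $\tau$ and the gradient cost is quadratic. For small $\tau>0$ we get $\int n_2h<c_2\int n_0h$. Hence $n_2\ne c_2n_0$.

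*Case 2: the limit of $(\lambda,\mu)$ is not $(1,1)$.* The minimum of Eq. (13) is a finite convex function of $(c_1,c_2)$, so Lagrange multipliers $\nu_1,\nu_2$ exist. For almost every $y$, the profiles minimize

$$e(n_1,n_2)+\sum_\alpha[U(y)-\nu_\alpha]\,n_\alpha. \tag{29}$$

Since $e$ is nondecreasing, $n_\alpha=0$ where $U>\nu_\alpha$. By Eq. (8), the total density is positive where $U<\max(\nu_1,\nu_2)$. Proportional profiles therefore require $\nu_1=\nu_2>0$.

For proportional profiles, the minimum of $e-u(n_1+n_2)$ is thus attained on the ray $(c_1n,c_2n)$ for almost every $u\in(0,\nu_1)$. By continuity this holds for every such $u$. For small $n$, choose $u$ to be a slope of the convex function $e(c_1n,c_2n)$ at $n$. We obtain

$$e(c_1n,c_2n)\le\min\{e(n,0),\,e(0,n)\}\qquad\text{for all small }n. \tag{30}$$

If $\lambda\ge1$ and $\mu>1$, however, comparison of the Hamiltonians and the lower bound in Eq. (8) give

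$$e(n_1,n_2)\ge e(n_1+n_2,0)+C^{-1}(\mu^2-1)\,n_2^{5/2}. \tag{31}$$

This contradicts Eq. (30). Since the species can be interchanged, it settles the case of equal masses.

For unequal masses we may assume $\lambda>1$. Put $\beta=\frac12\min(1,\mu^2)$. The untrapped Hamiltonian dominates the sum of two one-component Hamiltonians. One acts on all particles with coefficients $(1,\beta)$, and the other on species 2 with coefficients $(\lambda-1,\beta)$. By Eqs. (9) and (10),

$$\liminf_{n\to0}\frac{e(c_1n,c_2n)}{e(n,0)}\ge1+(\lambda-1)c_2^2>1.$$

This again contradicts Eq. (30), and the theorem is proved. ∎

## III. Results

### A. Isotropically trapped mixtures

Outside the miscible window, the profiles of a weakly asymmetric mixture can be found explicitly. We state the result for general $U$. In an isotropic trap it describes concentric circular shells.

**Theorem 2.** *Let $\eta\to0$ with direction $(a,b)$, and let $N\eta\to\infty$. Take $h$ from Eq. (19), and choose $h_*$ so that $\int_{h<h_*}n_0\le c_2\le\int_{h\le h_*}n_0$. Every limit of the ground-state profiles satisfies*

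$$(n_1,n_2)=\begin{cases}(0,n_0)&\text{where }h<h_*,\\ (n_0,0)&\text{where }h>h_*.\end{cases} \tag{32}$$

*For all but at most countably many directions, these two regions fill the cloud up to a null set, and $\mathcal O\to0$. The directions with $b=0$ are never exceptional.*

*Proof.* For $\kappa=\infty$, the gradient term in Eq. (21) vanishes. Any function between $0$ and $n_0$ with integral $c_2$ is an $L^1$ limit of admissible functions $n_0\sin^2\vartheta$. So $n_2$ minimizes $\int n_2h$ among all such functions. The bathtub principle [19] gives Eq. (32).

By Eq. (15), each level set of $n_0$ inside the cloud has zero area. Since $t$ is strictly increasing, the image of the measure $n_0\,dy$ in the $(t,v)$ plane has no atoms. Two different lines share at most one point, so at most countably many lines carry positive mass. None of them is a line of constant $t$.

If $(a,2b)$ is not normal to one of these lines, the set $h=h_*$ has zero mass, and $n_1n_2=0$ almost everywhere. The $L^1$ distance is lower semicontinuous under weak convergence, so $\mathcal O\to0$. ∎

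Along every nonexceptional ray through $(\lambda,\mu)=(1,1)$, a diagonal argument now gives

$$\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \mathcal O=0, \tag{33}$$

although $\mathcal O=1$ at $\eta=0$. On each of these rays $\Delta\to1$. The band $0.9\lesssim\Delta\lesssim1.1$ thus contains mixtures whose large clouds are as close to complete separation as one wishes.

The properties of $t$ and $v$ give the following structures in the regime of Theorem 2.

1. **Equal moments.** Here $h=a\,t(n_0)$ is strictly monotone in $U$. There is exactly one interface, with the heavier species inside, at every density.
2. **Cooperating mass and moment** ($a,b\ge0$). The function $h$ is positive and vanishes at the edge, so $h_*>0$. The lighter and more strongly dipolar species forms a pure outer shell.
3. **Competing mass and moment** ($a<0<b$). By Eq. (12), $h$ is negative at low density and positive at high density. Take a trap tight enough that $h>0$ near the center, and a concentration $c_2<\int_{h<0}n_0$. Then $h_*<0$, so species 1 occupies both the core and the rim, and species 2 lies in between.

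The third case includes the curve $\Delta=1$, on which $a=-2b$. This three-layer arrangement was not reported in Ref. [11].

Theorem 2 also suggests why Eq. (1) describes small clouds well. Where $t$ and $v$ are differentiable, species 2 is driven towards lower density when $at'+2bv'>0$. To first order in $\eta$, this condition is

$$\frac{m_2}{m_1}\left(\frac{\mu_1}{\mu_2}\right)^{p(n)}<1,\qquad p(n)=\frac{2v'(n)}{t'(n)}. \tag{34}$$

It has the form of Eq. (1), with an exponent fixed by the one-component equation of state.

If the energy per particle is approximated by a power $n^\gamma$, then $p=4(\gamma-1)/(3-2\gamma)$. The empirical value $p=2$ corresponds to $\gamma=5/4$, halfway between the dilute and dense exponents $1$ and $3/2$. This last step is an interpretation and is not part of the proofs. On this reading, $\Delta=1$ cancels the driving force near one intermediate density. The proof of Theorem 1 shows that no direction cancels it throughout the cloud.

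### B. Anisotropically trapped mixtures

Both theorems hold for every fixed anisotropy. For nonexceptional directions, the profiles in Eq. (32) depend on position only through $U$, so the shells are closed ellipses. Disconnected wings, like those seen for 200 particles in Ref. [11], do not survive in this regime.

There is also a restriction at finite $N$. Since the ground state is unique and positive, each profile has both reflection symmetries of the trap. Two blobs of different species on opposite sides cannot be the exact one-body profiles, although such a pattern may appear in pair correlations.

Pradas and Boronat found one anomalous point in their diagram, at $m_2/m_1=0.975$ and $\mu_2=\mu_1$. It failed to mix fully although $\Delta=0.975$. This point has $N\eta\simeq5$, so incomplete mixing there is consistent with Eq. (28).

### C. Erbium-Dysprosium mixture

Take $^{166}$Er as species 1 and $^{164}$Dy as species 2, so that $\lambda\simeq1.012$ and $\mu\simeq10/7$. This asymmetry is not small. Theorem 1 still applies and excludes miscibility of large clouds in the model (2).

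The order of the species also follows. Suppose that $\nu_2\le\nu_1$. By Eq. (31), replacing Dy by Er would strictly lower Eq. (29) wherever Dy is present, which is impossible for a minimizer. Hence $\nu_2>\nu_1$, and the shell $\nu_1<U<\nu_2$ contains Dy and no Er.

A large cloud therefore has a closed ring of pure Dy for every density, composition and anisotropy. Reference [11] observed such a ring for a balanced mixture in six traps.

## IV. Discussion

We have replaced the empirical rule $\Delta\simeq1$ by the criterion $N\eta\to0$, which is necessary and sufficient for large clouds at every density. The scale $1/N$ comes from a balance of two total energies. In two dimensions, varying the composition across the cloud costs an energy of order one. Moving each species to its preferred density gains an energy of order $N\eta$.

For $1/N\ll\eta\ll1$, the profiles are determined by $t(n)$ and $v(n)$ alone. Simulations of the one-component gas [2] are thus enough to predict the shells of the mixture in this regime.

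The results have three limitations:

- They are asymptotic, and we have not computed the constants. They do not contradict the data of Ref. [11] on the extent of mixing at $N=200$.
- For a fixed large asymmetry, or along a possible exceptional direction, we prove that the profiles differ but not that their overlap vanishes. We have not excluded that the direction of $\Delta=1$ is exceptional.
- The separation is driven by the density gradient in the trap. Our results do not decide whether the uniform mixture is stable.

The dependence on $N$ can be tested directly. One would fix a point with $\Delta=1$ and unequal masses, and increase $N$ at constant central density. By Theorem 1, the overlap must eventually stay below a constant smaller than one.
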